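\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\epsilon}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Inequivalent factorizations of permutations with any number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Factorizations of a permutation into cycles are called equivalent when they differ by commutations of disjoint factors. The generating series for inequivalent minimal transitive factorizations was previously known for permutations with at most three cycles, or four if the factors are transpositions. We give it in closed form for any number $m$ of cycles, as an explicit sum over the labelled trees on $m$ vertices.

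The formula belongs to a one-parameter family that also counts ordinary cycle factorizations. It proves a conjecture of Berkolaiko and Irving, disproves a conjecture of Goulden and Jackson, and yields an asymptotic analogue of Hurwitz's formula. We also show that the series for inequivalent $k$-cycle factorizations are rational in every genus after a change of variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

Our notation mostly follows Berkolaiko and Irving~\cite{BI}, whose results we cite by their numbers in the arXiv version. Let $[m]=\{1,\ldots,m\}$ and $\bx=(x_1,\ldots,x_m)$. For $I\subseteq[m]$, let $\bx_I=(x_i)_{i\in I}$, and let $V(\bx_I)$ be the product of $x_i-x_j$ over all $i<j$ in $I$. We put $D_i=x_i\,\partial/\partial x_i$ and $D_\bx=D_1+\cdots+D_m$. Square brackets extract coefficients. The symbols $h_k$, $p_\lambda$ and $s_\lambda$ denote complete, power sum and Schur polynomials. For indeterminates $\bq=(q_2,q_3,\ldots)$ we set
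\[
Q(z)=\sum_{k\ge2}q_kz^{k-1},\qquad \widehat Q(z)=\sum_{k\ge2}\frac{q_k}{k}z^k .
\]

\subsection{Factorizations of Permutations}

A \emph{factorization} of $\pi\in\Sym n$ is a list $f=(\sigma_1,\ldots,\sigma_\ell)$ of permutations with product $\pi$, and $\ell=\ell(f)$ is its \emph{length}. It is \emph{proper} if no $\sigma_i$ is the identity, and \emph{transitive} if the $\sigma_i$ generate a transitive subgroup of $\Sym n$. Its \emph{signature} $\beta=(\beta_2,\beta_3,\ldots)$ records the total number $\beta_k$ of cycles of length $k$ in the factors. We write $|\beta|=\sum_k\beta_k$, and $\beta(\sigma)$ for the signature of a single permutation.

If $f$ is transitive and $\pi$ has $m$ cycles, the Riemann--Hurwitz formula gives
\begin{equation}\label{eq:genus}
\sum_k(k-1)\beta_k=n+m-2+2g
\end{equation}
for an integer $g\ge0$, the \emph{genus} of $f$. Transitive factorizations of genus $0$ are called \emph{minimal transitive}.

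\subsection{Cycle Factorizations}

In a \emph{cycle factorization}, each factor is a single cycle of length at least $2$. Let $c_{\alpha;\beta}$ count the minimal transitive cycle factorizations with signature $\beta$ of a fixed permutation of cycle type $\alpha=(\alpha_1,\ldots,\alpha_m)$, and let
\[
\Psi_m=\sum_{\alpha,\beta}\frac{c_{\alpha;\beta}}{|\beta|!}\,\frac{\bx^\alpha}{\alpha_1\cdots\alpha_m}\,\bq^\beta ,
\]
where $\alpha$ runs over compositions with $m$ parts. A second subscript, as in $\Psi_{m,k}$, indicates the restriction to $k$-cycle factors: $q_k=1$, and all other $q_j$ are $0$.

These series are expressed through the solution of $w=xe^{Q(w)}$. With $w_i=w(x_i)$, Hurwitz's formula~\cite{Hur,GJ97} for factorizations into transpositions reads
\begin{equation}\label{eq:hurwitz}
\Psi_{m,2}=D_\bx^{m-3}\prod_{i=1}^m\frac{w_i}{1-w_i}.
\end{equation}
Springer~\cite{Spr} determined $\Psi_1$ and Irving~\cite{Irv} determined $\Psi_2$. A formula for $\Psi_3$ was conjectured in~\cite[Conjecture 2.6]{BI}. Goulden and Jackson~\cite{GJ00} found $\Psi_{m,k}$ for $m\le3$ and conjectured its shape for all $m$.

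\subsection{Inequivalent Factorizations}

An \emph{inequivalent factorization} is a class of cycle factorizations under the relation generated by exchanging two neighbouring factors with disjoint supports. Signature, transitivity and genus are constant on each class. Let $\tilde c_{\alpha;\beta}$ be the number of classes among the factorizations counted by $c_{\alpha;\beta}$, and let
\[
\tPsi_m=\sum_{\alpha,\beta}\tilde c_{\alpha;\beta}\,\frac{\bx^\alpha}{\alpha_1\cdots\alpha_m}\,\bq^\beta .
\]

These series have been found one value of $m$ at a time. Eidswick~\cite{Eid} and Longyear~\cite{Lon} obtained $\tPsi_{1,2}$, and Springer~\cite{Spr} obtained $\tPsi_1$. Goulden, Jackson and Latour~\cite{GJL} found $\tPsi_{2,2}$, which Irving~\cite{Irv} extended to $\tPsi_2$. Berkolaiko and Irving~\cite[Theorems 2.4 and 2.5]{BI} computed $\tPsi_3$ and $\tPsi_{4,2}$ by classifying planar maps with three or four faces and simplifying the result by computer. They asked for a form of $\tPsi_m$ valid for all $m$, a question they left open even for transpositions. To our knowledge no further case has been solved since.

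\section{Survey of Results}

We state all of our results in this section and prove them in the later ones.

\subsection{Minimal Transitive Inequivalent Factorizations}

Let $t_1,\ldots,t_m$ be auxiliary variables, and let $\partial_i=\partial/\partial t_i$, taken with $\bx$ fixed. Suppose we are given functions $R_i$ of $t_i$, and $\Lambda_{ij}=\Lambda_{ji}$ of $t_i$ and $t_j$. Write $R_i'=\partial_iR_i$.

Let $\cT$ be a tree with vertex set $[m]$ and degrees $d_1,\ldots,d_m$. Vertex $i$ is \emph{internal} if $d_i\ge2$. For an edge $ij$, obtain $\Lambda^\cT_{ij}$ from $\Lambda_{ij}$ by applying $\partial_i$ if $i$ is internal and $\partial_j$ if $j$ is internal. The \emph{weight} of $\cT$ is
\begin{equation}\label{eq:wt}
\wt(\cT)=\Bigg(\prod_{i\text{ internal}}\Big(\frac1{R_i'}\,\partial_i\Big)^{d_i-2}\frac1{R_i'}\Bigg)\prod_{ij\in\cT}\Lambda^\cT_{ij},
\end{equation}
where each operator acts on everything to its right. Our main result is the following.

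\begin{thm}\label{thm:main}
Let $\phi\in\Q[\bq][[x]]$ be the solution of $\phi=x(1-Q(\phi))^{-2}$, and let $\phi_i=\phi(x_i)$. Take
\[
R_i=2x_ie^{2t_i}\big(1-e^{-t_i}-Q(x_ie^{2t_i})\big),\qquad
\Lambda_{ij}=\log\frac{(x_ie^{t_i}-x_je^{t_j})^2}{(x_i-x_j)(x_ie^{2t_i}-x_je^{2t_j})}.
\]
Then for every $m\ge2$,
\[
\tPsi_m=\sum_{\cT}\wt(\cT)\,\Big|_{t_i=-\log(1-Q(\phi_i))},
\]
where the sum is over all trees with vertex set $[m]$.
\end{thm}

The identity holds in $\Q(\bx)[[\bq]]$. Individual weights have poles at $x_i=x_j$, and these cancel in the sum.

\begin{example}
For $m=2$ the sum is $\Lambda_{12}$, which is Irving's expression for $\tPsi_2$. For $m=4$ there are four stars and twelve paths, and the sum is
\begin{equation}\label{eq:four}
\sum_{i=1}^4\frac1{R_i'}\,\partial_i\bigg(\frac1{R_i'}\prod_{j\ne i}\partial_i\Lambda_{ij}\bigg)
+\sum_{\text{paths }(k,i,j,l)}\frac{(\partial_i\Lambda_{ik})(\partial_i\partial_j\Lambda_{ij})(\partial_j\Lambda_{jl})}{R_i'R_j'} .
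\end{equation}
\end{example}

\subsection{Connections with Other Classes of Factorizations}\label{sec:family}

Theorem~\ref{thm:main} is one member of a family. For an indeterminate $\theta$, define
\begin{equation}\label{eq:ctheta}
c^\theta_{\alpha;\beta}=(-\theta)^{|\beta|}\sum_f\binom{-1/\theta}{\ell(f)},\qquad
\Psi^\theta_m=\sum_{\alpha,\beta}c^\theta_{\alpha;\beta}\,\frac{\bx^\alpha}{\alpha_1\cdots\alpha_m}\,\bq^\beta ,
\end{equation}
where $f$ runs over the proper minimal transitive factorizations with signature $\beta$ of a fixed permutation of type $\alpha$. Since $\ell(f)\le|\beta|$, the coefficients are polynomials in $\theta$. Three specializations are of interest.

At $\theta=0$ only the terms with $\ell(f)=|\beta|$ survive, each with weight $1/|\beta|!$. These $f$ are the cycle factorizations, so $\Psi^0_m=\Psi_m$.

At $\theta=1$ we use~\cite[Theorem 3.1]{BI}, a consequence of the Cartier--Foata identity~\cite{CF}. It states that the sum of $(-1)^{\ell(f)}$ over the proper transitive factorizations of $\pi$ with signature $\beta$ is $(-1)^{|\beta|}$ times the number of inequivalent transitive factorizations of $\pi$ with that signature. Thus $\Psi^1_m=\tPsi_m$.

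At $\theta=-1/r$, with $r$ a positive integer, $r^{|\beta|}c^\theta_{\alpha;\beta}$ counts minimal transitive factorizations with signature $\beta$ into $r$ arbitrary permutations. These are the planar constellations of~\cite{BMS}, refined by signature.

\begin{thm}\label{thm:theta}
Put $y_i=x_ie^{t_i}$ and $z_i=x_ie^{(1+\theta)t_i}$, and take
\[
R_i=(1+\theta)z_i\Big(\frac{1-e^{-\theta t_i}}{\theta}-Q(z_i)\Big),\qquad
\Lambda_{ij}=\log\frac{y_i-y_j}{x_i-x_j}-\frac1\theta\log\frac{z_i-z_j}{y_i-y_j}.
\]
Let $\phi=x(1-\theta Q(\phi))^{-(1+\theta)/\theta}$ and $t_i^\circ=-\theta^{-1}\log(1-\theta Q(\phi_i))$, where $\phi_i=\phi(x_i)$. Then for every $m\ge2$,
\[
\Psi^\theta_m=\sum_\cT\wt(\cT)\Big|_{\bt=\bt^\circ}.
\]
This identity may be specialized at any $\theta\ne-1$.
\end{thm}

Here $t_i^\circ$ is the unique root of $R_i$ that vanishes at $\bq=\mathbf 0$. Write
\[
Q_i=Q(\phi_i),\qquad S_i=1-\theta Q_i,\qquad P_i=S_i-(1+\theta)\phi_iQ'(\phi_i).
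\]
At $\bt=\bt^\circ$ we have $z_i=\phi_i$ and $y_i=\phi_iS_i$, and differentiation gives
\begin{equation}\label{eq:onshell}
R_i'=(1+\theta)\phi_iP_i,\qquad
\partial_i\Lambda_{ij}=\frac{(1+\theta)\phi_i\phi_j(Q_i-Q_j)}{(\phi_i-\phi_j)(\phi_iS_i-\phi_jS_j)}.
\end{equation}
Summing over the three trees on $[3]$, we obtain the next formula.

\begin{cor}\label{cor:three}
We have
\[
\Psi_3^\theta=(1+\theta)\,\phi_1\phi_2\phi_3\sum_{i=1}^3\frac1{P_i}\prod_{j\ne i}\frac{Q_i-Q_j}{(\phi_i-\phi_j)(\phi_iS_i-\phi_jS_j)}.
\]
\end{cor}

At $\theta=1$ this is the formula for $\tPsi_3$ in~\cite[Theorem 2.4]{BI}. At $\theta=0$ it proves~\cite[Conjecture 2.6]{BI}. The factor $2$ by which those two formulas differ is $1+\theta$.

\subsection{Minimal Transitive Cycle Factorizations}

At $\theta=0$, Theorem~\ref{thm:theta} gives $\Psi_m$ for every $m\ge2$. In this case $\phi=w$ and $t_i^\circ=Q(w_i)$, while
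\begin{equation}\label{eq:ordinary}
R_i=y_i(t_i-Q(y_i)),\qquad
\Lambda_{ij}=\log\frac{y_i-y_j}{x_i-x_j}-\frac{t_iy_i-t_jy_j}{y_i-y_j},\qquad
\partial_i\Lambda_{ij}=\frac{y_iy_j(t_i-t_j)}{(y_i-y_j)^2}.
\end{equation}

The main conjecture of Goulden and Jackson~\cite[Conjecture 1.1]{GJ00} asserts that for all $m$ and $k$ there is a symmetric polynomial $\Sigma$ with
\begin{equation}\label{eq:GJ}
D_\bx^{3-m}\Psi_{m,k}=\Sigma(w_1,\ldots,w_m)\prod_{i=1}^mD_iw_i .
\end{equation}
They proved this for $m\le3$, and for $k=2$ it follows from~\eqref{eq:hurwitz}.

\begin{thm}\label{thm:GJ}
The Goulden--Jackson conjecture~\eqref{eq:GJ} is false for $m=k=4$.
\end{thm}

\subsection{Inequivalent $k$-cycle Factorizations}

For $k$-cycle factors the tree formula gives rational functions with explicit denominators. The second part of the following result is a weaker form of~\eqref{eq:GJ} that does hold.

\begin{thm}\label{thm:rational}
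Let $m\ge3$ and $k\ge2$. With $\phi=x(1-\phi^{k-1})^{-2}$, the series
\[
\tPsi_{m,k}\cdot\prod_i\big(1-(2k-1)\phi_i^{k-1}\big)^{2m-5}\prod_{i<j}\big(1-h_{k-1}(\phi_i,\phi_j)\big)^{m-2}
\]
is a symmetric polynomial in the $\phi_i$. With $w=xe^{w^{k-1}}$, the series $\Psi_{m,k}\cdot\prod_i(1-(k-1)w_i^{k-1})^{2m-5}$ is a symmetric polynomial in the $w_i$.
\end{thm}

For transpositions, a product formula of Hurwitz type holds asymptotically.

\begin{thm}\label{thm:asymptotic}
Fix $m\ge3$ and $\delta>0$. Let $\pi\in\Sym n$ have cycle type $(\alpha_1,\ldots,\alpha_m)$, with every $\alpha_i\ge\delta n$. As $n\to\infty$, the number of inequivalent minimal transitive factorizations of $\pi$ into transpositions is
\[
6\,(9n)^{m-3}\prod_{i=1}^m\alpha_i\binom{3\alpha_i}{\alpha_i}\cdot\big(1+O(n^{-1/2})\big).
\]
\end{thm}

In positive genus we do not obtain a closed form, but rationality persists. Let $\tPsi^{(g)}_{m,k}$ be the analogue of $\tPsi_{m,k}$ for genus $g$.

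\begin{thm}\label{thm:genus}
Let $2g-2+m>0$, and let $\phi$ be as in Theorem~\ref{thm:rational}. For $m\ge2$, the series $\tPsi^{(g)}_{m,k}$ is a polynomial in the $\phi_i$ and the reciprocals of
\[
1-\phi_i^{k-1},\qquad 1-(2k-1)\phi_i^{k-1},\qquad 1-h_{k-1}(\phi_i,\phi_j)\qquad(1\le i\le j\le m).
\]
For $m=1$ the same is true of $D_1\tPsi^{(g)}_{1,k}$.
\end{thm}

\subsection{Method and Related Work}

We study the $r$th power of a central element of the group algebra. In genus $0$ its generating series satisfies a Hamilton--Jacobi equation in $r$, and a Legendre transform makes the dependence on $r$ linear. The trivial cases $r=0$ and $r=1$ then determine all others.

The passage to $r=-1$ comes from~\cite[Theorems 2.1 and 3.1]{BI}. Remark 2.7 of that paper announces a unified framework due to Chapuy and Irving, of which we know no published account. Semiclassical analysis of characters goes back to Matytsin~\cite{Mat} and to Kazakov, Staudacher and Wynter~\cite{KSW}. Differential operators acting on a Vandermonde times a Schur series are a basic tool of Bufetov and Gorin~\cite{BG}. For $m=1$, our linearization is in essence the multiplicative transform of Nica and Speicher~\cite{NS}.

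The closest formulas we know are the sums over trees and graphs in~\cite{BDKS} and~\cite{BCGLS}. They concern central elements whose eigenvalues are products over the contents of a Young diagram. For general $\bq$ our eigenvalues are not of this kind, even at $\theta=0$.

\section{A Differential Equation for Factorizations}\label{sec:HJ}

Throughout this section $m$ is fixed and $r$ is an indeterminate.

\subsection{Powers of a Central Element}

Define $\Psi^{[r]}_{g,\nu}(x_1,\ldots,x_\nu)$ as in~\eqref{eq:ctheta}, but with $\binom r{\ell(f)}$ in place of $\binom{-1/\theta}{\ell(f)}$ and with $f$ transitive of genus $g$. Thus $\Psi^\theta_\nu=\Psi^{[-1/\theta]}_{0,\nu}$. Let $\hbar$ be another indeterminate, and let
\[
A_n=\sum_{\sigma\in\Sym n}\sigma\prod_{k\ge2}(-\theta\hbar^{k-1}q_k)^{\beta_k(\sigma)},\qquad
A_n^r=\sum_{\ell\ge0}\binom r\ell(A_n-1)^\ell .
\]
For $I\subseteq[m]$ put
\[
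Z_I^{[r]}=\sum_{n\ge0}\frac{\hbar^{-n}}{n!}\sum_{\pi\in\Sym n}p_{\mathrm{type}(\pi)}(\bx_I)\,[\pi]A_n^r .
\]
When $r$ is a positive integer, $A_n^r$ enumerates factorizations into $r$ permutations. Splitting these into orbits and using~\eqref{eq:genus} gives
\begin{equation}\label{eq:logZ}
\log Z_I^{[r]}=\sum_{g\ge0}\sum_{\nu\ge1}\frac{\hbar^{2g-2+\nu}}{\nu!}\sum_{i_1,\ldots,i_\nu\in I}\Psi^{[r]}_{g,\nu}(x_{i_1},\ldots,x_{i_\nu}).
\end{equation}
The coefficients on both sides are polynomials in $r$, so~\eqref{eq:logZ} holds identically. By~\eqref{eq:genus}, only finitely many terms contribute to each monomial in $\bq$. For $r=0$ and $r=1$ we have
\begin{equation}\label{eq:Z01}
\log Z_I^{[0]}=\frac1\hbar\sum_{i\in I}x_i,\qquad
\log Z_I^{[1]}=\frac1\hbar\sum_{i\in I}\big(x_i-\theta\widehat Q(x_i)\big).
\end{equation}

\begin{lem}\label{lem:omega}
There is a series $\Omega_I\in\Q[\theta,\hbar^{\pm1},\bu_I][[\bq]]$, independent of $r$ and equal to $1$ at $\bq=\mathbf 0$, such that
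\[
V(\bx_I)Z_I^{[r]}=\Omega_I(\hbar D)^r\big(V(\bx_I)Z_I^{[0]}\big).
\]
Here $\Omega_I(\hbar D)$ denotes the substitution of $\hbar D_i$ for each $u_i$.
\end{lem}

\begin{proof}
The element $A_n$ is central, so it acts on the irreducible representation $\lambda$ by a scalar $\kappa_\lambda$. Frobenius's formula gives
\[
Z_I^{[r]}=\sum_\lambda\kappa_\lambda^r\,\frac{\dim\lambda}{\hbar^{|\lambda|}|\lambda|!}\,s_\lambda(\bx_I),
\]
summed over partitions with at most $N=|I|$ parts. The monomials of $V(\bx_I)s_\lambda(\bx_I)$ are the $\bx_I^{\mathbf l}$ for which $\mathbf l$ is a rearrangement of $(\lambda_j+N-j)_{j\le N}$. It therefore suffices to find $\Omega_I$ with $\Omega_I(\hbar\mathbf l)=\kappa_\lambda$ for all such $\mathbf l$.

Let a polynomial $G(\bu_I)$ \emph{represent} the series $\sum_{\mathbf l\ge\mathbf 0}G(\hbar\mathbf l)\prod_i x_i^{l_i}/(\hbar^{l_i}l_i!)$. Multiplying this series by $x_i$ replaces $G$ by
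\[
\mathsf M_iG=u_i\,G(\ldots,u_i-\hbar,\ldots).
\]
The constant $1$ represents $Z_I^{[0]}$. Hence $V(\bx_I)Z_I^{[0]}$ is represented by $\det(\mathsf M_i^{N-j})1$, which equals $V(\bu_I)$ by column operations. By~\eqref{eq:Z01}, the series $V(\bx_I)Z_I^{[1]}$ is represented by
\[
\exp\Big(-\frac\theta\hbar\sum_{i\in I}\widehat Q(\mathsf M_i)\Big)V(\bu_I).
\]
Each coefficient of this series in $\bq$ is an antisymmetric polynomial, so the series is $V(\bu_I)\Omega_I$ for some $\Omega_I$ in the stated ring. Comparing the coefficients of $\bx_I^{\mathbf l}$ for $r=0$ and $r=1$ gives $\Omega_I(\hbar\mathbf l)=\kappa_\lambda$.
\end{proof}

\subsection{The Genus Zero Limit}

Let $\mathcal O$ be the ring $\Q(\theta,\bx)[r]$ with the symbols $\log(x_i-x_j)$, $i<j$, adjoined. We work in
\[
\mathcal N=\mathcal O[[\bq]][\eps_1,\ldots,\eps_m]/(\eps_1^2,\ldots,\eps_m^2),
\]
and write $\eps_J=\prod_{j\in J}\eps_j$. Let $\mathfrak m$ be the ideal of elements that vanish when $\bq$ and all $\eps_i$ are set to zero. Substitutions $x_i\mapsto X_i$ with $X_i-x_i\in\mathfrak m$ are defined by Taylor's formula, and they are invertible.

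A \emph{cluster function} is a sum $G=\sum_{J\ne\emptyset}\eps_JG_J$ in which $G_J$ is free of the $\eps_i$ and involves only the variables indexed by $J$. For such $G$ put
\[
\nabla_iG=\sum_{J\ni i}\eps_{J\setminus i}\,D_iG_J,\qquad\text{so that}\qquad D_iG=\eps_i\nabla_iG .
\]
Our object of study is the cluster function
\begin{equation}\label{eq:F}
\cF^r=\sum_{J\ne\emptyset}\eps_J\Psi^{[r]}_{0,|J|}(\bx_J)+\sum_{i<j}\eps_i\eps_j\log(x_i-x_j).
\end{equation}

\begin{lem}\label{lem:HJ}
There is a cluster function $\mathcal H(\bu)$, independent of $r$ and with coefficients polynomial in $\bu$, such that
\[
\partial_r\cF^r=\mathcal H(\nabla_1\cF^r,\ldots,\nabla_m\cF^r).
\]
\end{lem}

\begin{proof}
We treat all subsets $I\subseteq[m]$ at once. Let $\chi_i$ be the function of $I$ that is $1$ if $i\in I$ and $0$ otherwise. Every function $I\mapsto G_I$ is uniquely of the form $\sum_J\chi_JG_J^c$, with $\chi_J=\prod_{j\in J}\chi_j$ and $G^c_J=\sum_{I\subseteq J}(-1)^{|J\setminus I|}G_I$. If each $G_I$ involves only variables indexed by $I$, the same holds for each $G^c_I$.

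In this proof only, put $\eps_i=\hbar\chi_i$, so that $\eps_i^2=\hbar\eps_i$. The elements $\sum_J\eps_JG_J$ with $G_J\in\mathcal O[\hbar][[\bq]]$ then form a ring $\mathcal A$, and $\mathcal A/\hbar\mathcal A=\mathcal N$.

Let $F_I=\log(V(\bx_I)Z^{[r]}_I)$. Then $F^c_J$ consists of the terms of~\eqref{eq:logZ} with $\{i_1,\ldots,i_\nu\}=J$, together with $\log(x_i-x_j)$ if $J=\{i,j\}$ with $i<j$. The lowest power of $\hbar$ in $F_J^c$ is $\hbar^{|J|-2}$, and it arises from $g=0$ and $\nu=|J|$. Therefore $\hbar^2F$ lies in $\mathcal A$ and reduces to $\cF^r$ modulo $\hbar$.

Put $v_i=\nabla_i(\hbar^2F)\in\mathcal A$. Then $\hbar D_iF=\chi_iv_i$, so conjugation by $e^F$ turns $\hbar D_i$ into $\hbar D_i+\chi_iv_i$. Write $\hbar^2\log\Omega=\sum_{J\neq\emptyset}\eps_JH_J$, where $H_J\in\Q[\theta,\hbar^{\pm1},\bu_J][[\bq]]$. Differentiate Lemma~\ref{lem:omega} with respect to $r$. Since $\eps_J\chi_i=\eps_J$ for $i\in J$, we get
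\begin{equation}\label{eq:exact}
\partial_r(\hbar^2F)=\sum_J\eps_JH_J(\hbar D+\mathbf v)\,1 .
\end{equation}
For any monomial $G$, with its factors taken in a fixed order, $G(\hbar D+\mathbf v)1\equiv G(\mathbf v)$ modulo $\hbar\mathcal A$. So the lemma follows by reducing~\eqref{eq:exact} modulo $\hbar$, provided that no $H_J$ contains a negative power of $\hbar$.

Suppose that some coefficient $[\bq^\beta]\sum_J\eps_JH_J$ has lowest term $\hbar^{-a}\sum_J\eps_JG_J(\bu_J)$ with $a>0$. Set $r=0$ in~\eqref{eq:exact}. By~\eqref{eq:Z01} we then have $v_i=x_i+\sum_{j\ne i}\eps_jx_i/(x_i-x_j)$, which is free of $\bq$. Extract the coefficient of $\bq^\beta$, multiply by $\hbar^a$, and reduce modulo $\hbar$. This gives $\sum_J\eps_JG_J(\mathbf v)=0$ in $\mathcal N$. But if $J$ is minimal with $G_J\ne0$, then the coefficient of $\eps_J$ in this sum is $G_J(\bx_J)\ne0$, a contradiction.
\end{proof}

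\section{Enumeration of Minimal Transitive Factorizations}

We now solve the equation of Lemma~\ref{lem:HJ}. By~\eqref{eq:Z01}, its solution at $r=0$ and $r=1$ is
\[
\cF^0=\sum_i\eps_ix_i+\sum_{i<j}\eps_i\eps_j\log(x_i-x_j),\qquad
\cF^1=\cF^0-\theta\sum_i\eps_i\widehat Q(x_i).
\]

\subsection{The Legendre Transform}

Since $\nabla_i\cF^r\equiv x_i$ modulo $\mathfrak m$, the equations $u_i=\nabla_i\cF^r(\bx)$ have a unique solution $\bx=X^r(\bu)$ with $X_i^r\equiv u_i$. Its coefficients are polynomials in $r$. By construction,
\begin{equation}\label{eq:momentum}
(D_i\cF^r)(X^r)=\eps_iu_i .
\end{equation}

\begin{lem}\label{lem:affine}
For fixed $\bu$, both $\eps_i\log(X_i^r/u_i)$ and $\cF^r(X^r)$ are affine functions of $r$.
\end{lem}

\begin{proof}
Let $\mathcal L=\cF^r(X^r)-\sum_i\eps_iu_i\log(X_i^r/u_i)$. When we differentiate $\mathcal L$ with respect to $r$ or $u_j$, all terms containing derivatives of $X^r$ cancel by~\eqref{eq:momentum}. Using Lemma~\ref{lem:HJ}, we are left with
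\[
\partial_r\mathcal L=\mathcal H(\bu),\qquad
\frac{\partial\mathcal L}{\partial u_j}=\eps_j-\eps_j\log(X_j^r/u_j).
\]
The first equation shows that $\mathcal L$ is affine in $r$. The second then shows the same for each $\eps_j\log(X^r_j/u_j)$, and the claim for $\cF^r(X^r)$ follows.
\end{proof}

\subsection{A Critical Value}

With $y_i$, $z_i$ and $\Lambda_{ij}$ as in Theorem~\ref{thm:theta}, define
\[
U_i=y_i+\frac{y_i-z_i}{\theta}+\widehat Q(z_i),\qquad
\cW(\bt)=\sum_i\eps_iU_i+\sum_{i<j}\eps_i\eps_j\Lambda_{ij}.
\]
Note that $\partial_iU_i=-R_i$.

\begin{thm}\label{thm:critical}
There is a point $\bt^*$ with entries in $\mathfrak m$ such that $\partial_i\cW(\bt^*)=0$ for all $i$ and
\[
\cW(\bt^*)=\sum_{J\ne\emptyset}\eps_J\Psi^\theta_{|J|}(\bx_J).
\]
\end{thm}

\begin{proof}
Set $r=-1/\theta$. Then
\begin{equation}\label{eq:W}
\cW(\bt)=(1-r)\cF^0(\mathbf y)+r\cF^1(\mathbf z)-\sum_{i<j}\eps_i\eps_j\log(x_i-x_j).
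\end{equation}
Take $u_i=\nabla_i\cF^r(\bx)$, so that $X^r=\bx$. Lemma~\ref{lem:affine} gives
\begin{align}
0&=\eps_i\big((1-r)\log(X_i^0/x_i)+r\log(X_i^1/x_i)\big),\label{eq:aff1}\\
\cF^r(\bx)&=(1-r)\cF^0(X^0)+r\cF^1(X^1).\label{eq:aff2}
\end{align}
Let $t_i^*=\log(X_i^0/x_i)$, so that $\mathbf y=X^0$ at $\bt^*$. Since $(r-1)/r=1+\theta$, equation~\eqref{eq:aff1} says that $z_i$ and $X_i^1$ differ at $\bt^*$ by a multiple of $\eps_i$.

A cluster function does not change when its $i$th argument is altered by a multiple of $\eps_i$. So we may replace $X^1$ by $\mathbf z$ in $\cF^1$ and in each $D_j\cF^1$. The stated value of $\cW(\bt^*)$ now follows from~\eqref{eq:F}, \eqref{eq:W} and~\eqref{eq:aff2}. Finally, \eqref{eq:momentum} gives
\[
\partial_i\cW(\bt^*)=(1-r)\eps_iu_i+r(1+\theta)\eps_iu_i=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:theta}}

The coefficient of $\eps_i$ in the equation $\partial_i\cW(\bt^*)=0$ shows that $t_i^*$ reduces to a root of $R_i$ when all $\eps_j$ are set to zero. This root vanishes at $\bq=\mathbf 0$, so it is $t_i^\circ$. Moreover $R_i'(t_i^\circ)$ is invertible in $\Q(\theta,\bx)[[\bq]]$, since its constant term is $(1+\theta)x_i$.

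Move the origin to $\bt^\circ$ and apply Lemma~\ref{lem:trees} of the Appendix. It shows that $[\eps_1\cdots\eps_m]\,\cW(\bt^*)$ is the sum of the tree weights at $\bt^\circ$. By Theorem~\ref{thm:critical}, this coefficient is $\Psi^\theta_m$.

As series in $\bt$ and $\bq$, all of $R_i$, $\Lambda_{ij}$ and $t_i^\circ$ have coefficients in $\Q(\bx)[\theta]$, and we divide only by $R_i'$. So any value $\theta\ne-1$ may be substituted. This proves Theorem~\ref{thm:theta}. Theorem~\ref{thm:main} is the case $\theta=1$, because $\Psi^1_m=\tPsi_m$. \qed

\section{Enumeration of $k$-cycle Factorizations}

In this section $Q(z)=z^{k-1}$ and $\theta\in\{0,1\}$. Setting $q_k=1$ in the tree formula is legitimate for $m\ge3$: once denominators are cleared, both sides are power series in $\bx$ whose coefficients are polynomials in $q_k$.

\subsection{Proof of Theorem~\ref{thm:rational}}

For $m\ge3$ every edge has an internal endpoint, so only derivatives of the $\Lambda_{ij}$ occur in~\eqref{eq:wt}. Each weight is therefore a rational function of $\bt,\mathbf y,\mathbf z$, and its denominator is a product of factors $R_i'$, $y_i-y_j$ and $z_i-z_j$. The exponent of $R_i'$ is at most $2d_i-3\le2m-5$. The function $\Lambda_{ij}$ is differentiated at most $(d_i-1)+(d_j-1)\le m-2$ times, so for $\theta=1$ the exponent of $y_i-y_j$ is at most $m-2$.

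Now evaluate at $\bt^\circ$. For $\theta=1$ we have
\[
R_i'=2\phi_i\big(1-(2k-1)\phi_i^{k-1}\big),\qquad
y_i-y_j=(\phi_i-\phi_j)\big(1-h_{k-1}(\phi_i,\phi_j)\big),\qquad z_i=\phi_i .
\]
For $\theta=0$ we have $R_i'=w_i(1-(k-1)w_i^{k-1})$, $y_i=z_i=w_i$ and $t_i=w_i^{k-1}$. Hence each product in the theorem is a polynomial in the $\phi_i$ divided by a power of $\phi_1\cdots\phi_m\prod_{i<j}(\phi_i-\phi_j)$, where $\phi=w$ in the second case. It is also a symmetric power series in the $\phi_i$. As the denominator is homogeneous, this power series has bounded degree. \qed

\subsection{Proof of Theorem~\ref{thm:GJ}}

Take $\theta=0$ and $Q(z)=z^3$. Let $\omega$ be a primitive cube root of unity, and set $(x_1,x_2,x_3)=(x,\omega x,\omega^2x)$. Since $w(\omega x)=\omega w(x)$, the values $t_1^\circ,t_2^\circ,t_3^\circ$ all equal $\xi=w(x)^3$. By~\eqref{eq:ordinary}, $\partial_i\Lambda_{ij}$ then vanishes at $\bt^\circ$ whenever $i,j\le3$.

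Consider the terms of~\eqref{eq:four}. Every path has an end edge that avoids vertex $4$, so its term vanishes. A star centred at $i\le3$ has two vanishing factors and only one further derivative, so it vanishes too. Only the star centred at $4$ remains. Writing $t=t_4$ and $y=x_4e^t$, we have
\[
R_4'=y(1+t-4y^3),\qquad \prod_{j\le3}\partial_4\Lambda_{4j}=\frac{\xi y^3(t-\xi)^3}{(y^3-\xi)^2}.
\]
Since $t_4^\circ=O(x_4^3)$, it follows that
\begin{equation}\label{eq:special}
[x_4]\,\Psi_{4,4}(x,\omega x,\omega^2x,x_4)
=\frac{e^{-t}}{1+t}\,\frac{\partial}{\partial t}\,\frac{e^{2t}(t-\xi)^3}{\xi(1+t)}\bigg|_{t=0}=3\xi-\xi^2 .
\end{equation}

Suppose that~\eqref{eq:GJ} holds for $m=k=4$. Then $3\xi-\xi^2=(D+1)G$, where
\[
G=\frac{w^3\,\Sigma(w,\omega w,\omega^2w,0)}{(1-3w^3)^3},\qquad
D=x\frac d{dx}=\frac{w}{1-3w^3}\,\frac d{dw}.
\]
A pole of $G$ at a root of $1-3w^3$ would give $DG$ a pole of higher order. So $G$ is a polynomial in $w$.

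The operator $D+1$ multiplies $x^j$ by $j+1$, and $3\xi-\xi^2=3x^3+\cdots$ is a series in $x^3$. Hence $G$ is a polynomial in $\xi$ with lowest term $\frac34\xi$. Since $D$ lowers the degree in $w$, the highest term of $G$ is $-\xi^2$. Thus $G=\frac34\xi-\xi^2$. But then
\[
DG=\frac{3\xi\,(\frac34-2\xi)}{1-3\xi}
\]
has a pole at $\xi=\frac13$, whereas $3\xi-\xi^2-G$ has none. This contradiction proves the theorem. \qed

\begin{remark}
Equation~\eqref{eq:special} begins $3x^3+8x^6$, and the coefficient $8$ can be checked independently. Character tables show that permutations of types $(4,1,1,1)$, $(2,2,2,1)$ and $(3,2,1,1)$ have $384$, $1536$ and $864$ transitive factorizations into three $4$-cycles, respectively. These contribute $\frac1{3!}\big(3\cdot\frac{384}4+\frac{1536}8-3\cdot\frac{864}6\big)=8$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:asymptotic}}

Let $Q(z)=z$. We show that $\theta=0$ and $\theta=1$ have the same dominant singular term up to a constant, and then read this term from~\eqref{eq:hurwitz}. Define
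\[
(x_c,\,e^{t_c},\,\gamma,\,b)=
\begin{cases}
(1/e,\ e,\ \sqrt2,\ 1)&\text{if }\theta=0,\\
(4/27,\ 3/2,\ 1/\sqrt3,\ 2/9)&\text{if }\theta=1.
\end{cases}
\]
Here $x_c$ is the radius of convergence of $\phi$, and $t_i^\circ$ increases to $t_c$ as $x_i$ increases to $x_c$.

Fix distinct positive numbers $\zeta_1,\ldots,\zeta_m$, and substitute $x_i=x_c(1-\eta^2\zeta_i^2)$ and $t_i=t_c-\eta\gamma\tau_i$, with $\eta>0$ small. We have $R_i=y_i(t_i-y_i)$ for $\theta=0$ and $R_i=2(z_i-y_i-z_i^2)$ for $\theta=1$. In both cases Taylor expansion gives
\[
R_i=b\eta^2\big(\zeta_i^2-\tau_i^2+O(\eta)\big),\qquad
\frac{\partial\Lambda_{ij}}{\partial\tau_i}=\frac1{\tau_i-\tau_j}+O(\eta),
\]
with error terms analytic in $\eta$ and the $\tau_i$ near $\eta=0$, $\tau_i=\zeta_i$. The point $\bt^\circ$ corresponds to $\tau_i=\zeta_i+O(\eta)$.

When~\eqref{eq:wt} is written in the variables $\tau_i$, vertex $i$ contributes a factor $(-b\gamma\eta^3)^{1-d_i}$. What remains has a limit as $\eta\to0$ that does not depend on $\theta$. Since $\sum_i(d_i-1)=m-2$, we conclude that
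\begin{equation}\label{eq:universal}
\Psi_m^\theta=(b\gamma)^{2-m}\eta^{6-3m}\big(K+O(\eta)\big)
\end{equation}
for a function $K$ of the $\zeta_i$ that is the same in both cases.

By~\eqref{eq:onshell}, $P_i=1-w_i\sim\sqrt2\,\eta\zeta_i$ for $\theta=0$, and $P_i=1-3\phi_i\sim2\eta\zeta_i/\sqrt3$ for $\theta=1$. Put
\[
L=\Big(-\sum_i\frac1{2\zeta_i}\frac\partial{\partial\zeta_i}\Big)^{m-3}\frac1{\zeta_1\cdots\zeta_m}.
\]
Hurwitz's formula~\eqref{eq:hurwitz} has leading term $2^{-m/2}\eta^{6-3m}L$, so $K=L/2$. For $\theta=1$, the leading term of~\eqref{eq:universal} is therefore $\frac12(9\sqrt3/2)^{m-2}\eta^{6-3m}L$, while that of $D_\bx^{m-3}\prod_iP_i^{-1}$ is $(\sqrt3/2)^m\eta^{6-3m}L$. Hence
\[
E:=\tPsi_{m,2}-6\cdot9^{m-3}D_\bx^{m-3}\prod_i\frac1{1-3\phi_i}=O(\eta^{7-3m}).
\]

We have $D_i\phi_i=\phi_i(1-\phi_i)/P_i$. Together with Theorem~\ref{thm:rational}, this shows that $E$ is a Laurent polynomial in $P_1,\ldots,P_m$ divided by $\prod_{i<j}(1-\phi_i-\phi_j)^{m-2}$. The last estimate holds for all distinct positive $\zeta_i$, so every monomial $\prod_iP_i^{a_i}$ in this Laurent polynomial has $\sum_ia_i\ge7-3m$.

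By the standard theory of tree equations~\cite[Theorem VI.6]{FS}, $\phi$ continues to a $\Delta$-domain at $4/27$ and has a square-root singularity there, with value $1/3$. Shrinking the domain, we may assume that $|\phi|\le2/5$ on it and that $|1-3\phi|$ is within constant factors of $|1-27x/4|^{1/2}$. On the product of $m$ such domains, the factors $1-\phi_i-\phi_j$ are bounded away from $0$.

The $O$-transfer theorem~\cite[Theorem VI.3]{FS} states that a function which is analytic and $O(|1-x/x_c|^{a/2})$ on such a domain has $j$th coefficient $O(x_c^{-j}j^{-a/2-1})$. Its proof is a bound on Cauchy's integral, so it applies to each variable in turn. Since every $\alpha_i$ has order $n$, we obtain
\[
[\bx^\alpha]E=O\big((27/4)^n\,n^{(m-7)/2}\big).
\]
Lagrange inversion gives $[x^j](1-3\phi)^{-1}=\binom{3j}j$. The main term therefore contributes $6(9n)^{m-3}\prod_i\binom{3\alpha_i}{\alpha_i}$, which has order $(27/4)^nn^{(m-6)/2}$. Multiplying by $\alpha_1\cdots\alpha_m$ completes the proof. \qed

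\section{Inequivalent Factorizations of Higher Genus}

We prove Theorem~\ref{thm:genus} by expanding Lemma~\ref{lem:omega} to all orders in $\hbar$. Set $\theta=1$ and $r=-1$, keep $q=q_k$ as an indeterminate, and set the other $q_j$ to zero. The identity from~\cite{BI} quoted in Section~\ref{sec:family} holds in every genus, so $\Psi^{[-1]}_{g,m}$ becomes $\tPsi^{(g)}_{m,k}$ at $q=1$.

Let $B_{ij}=1-q\,h_{k-1}(\phi_i,\phi_j)$, and let $\mathcal B_m$ be the $\Q[q]$-algebra generated by the $\phi_i$ and the reciprocals of all $S_i$, $P_i$ and $B_{ij}$. We use the coordinates $u_i=\phi_i-q\phi_i^k$. Then
\[
\frac{\partial}{\partial u_i}=\frac1{B_{ii}}\frac\partial{\partial\phi_i},\qquad
D_i=\frac{\phi_iS_i}{P_i}\frac\partial{\partial\phi_i},\qquad
u_i-u_j=(\phi_i-\phi_j)B_{ij}.
\]
In particular, both derivations preserve $\mathcal B_m$.

\subsection{One Variable}

Write $\Omega=\Omega_{\{1\}}$ and $Z=Z^{[-1]}_{\{1\}}$. In the language of Lemma~\ref{lem:omega}, $\Omega$ represents $Z^{[1]}_{\{1\}}$ and $1/\Omega$ represents $Z$. Put $\rho_j=(\mathsf M^j\Omega)/\Omega$ and $\rho=\rho_1$. Then
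\[
\rho_j(u)=\rho(u)\rho(u-\hbar)\cdots\rho(u-(j-1)\hbar).
\]
The equation $\hbar DZ^{[1]}_{\{1\}}=(x-qx^k)Z^{[1]}_{\{1\}}$ becomes $u=\rho-q\rho_k$. Solving it order by order in $\hbar$, we find that $\rho=\phi+O(\hbar)$, with coefficients in $\mathcal B_1$.

Next let
\[
\Xi=u^2/\rho=u\big(1-q\rho_{k-1}(u-\hbar)\big)=\phi S^2+O(\hbar).
\]
Since $\mathsf M(1/\Omega)=\Xi/\Omega$, we have $\Xi(\hbar D)Z=xZ$. Write $v=\hbar D\log Z=v_0+\hbar v_1+\cdots$. For every polynomial $G(u)$,
\begin{equation}\label{eq:wkb}
Z^{-1}G(\hbar D)Z=\exp\Big((v-v_0)\partial_u+\sum_{j\ge2}\frac{\hbar^{j-1}}{j!}(D^{j-1}v)\,\partial_u^j\Big)G\,\Big|_{u=v_0}.
\end{equation}
Indeed, the generating function of these identities is the case $G=e^{au}$, which is Taylor's formula for $Z(xe^{a\hbar})/Z(x)$.

Apply~\eqref{eq:wkb} to $\Xi$, coefficientwise in $q$. The constant term in $\hbar$ gives $v_0=\phi S$, with $\phi=\phi(x)$. For $j\ge1$, the coefficient of $\hbar^j$ expresses $v_j\,\partial_u(\phi S^2)=v_jSP/B_{11}$ as a polynomial over $\mathcal B_1$ in $v_0,\ldots,v_{j-1}$ and their derivatives. Hence every $v_j$ lies in $\mathcal B_1$.

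\subsection{Several Variables}

The series $V(\bx)Z^{[1]}_{[m]}$ is represented both by $V(\bu)\Omega_{[m]}$ and by $\det(\rho_{m-j}(u_i))\prod_i\Omega(u_i)$. Lemma~\ref{lem:omega} therefore gives
\[
V(\bx)Z_{[m]}^{[-1]}=\Gamma(\hbar D)\prod_iZ(x_i),\qquad
\Gamma=\frac{V(\bu)^2}{\det(\rho_{m-j}(u_i))}.
\]
The determinant has leading term $\Delta=\prod_{i<j}(\phi_i-\phi_j)$, so $\Gamma$ has leading term $\Delta\prod_{i<j}B_{ij}^2$. This is a unit of $\mathcal B_m[\Delta^{-1}]$, and all coefficients of $\Gamma$ lie in that ring.

Apply~\eqref{eq:wkb} in each variable and take logarithms. We find that the coefficient of each positive power of $\hbar$ in $\log Z^{[-1]}_{[m]}-\sum_i\log Z(x_i)$ lies in $\mathcal B_m[\Delta^{-1}]$. These coefficients are power series in the $\phi_i$ and $\Delta$ is homogeneous, so they lie in $\mathcal B_m$.

Let $m\ge2$ and $2g-2+m>0$. By inclusion--exclusion over $I\subseteq[m]$, the terms of~\eqref{eq:logZ} of order $\hbar^{2g-2+m}$ that involve all of $x_1,\ldots,x_m$ have their sum in $\mathcal B_m$. This sum is $\Psi^{[-1]}_{g,m}$ plus a linear combination of series $\Psi^{[-1]}_{g',m+2g-2g'}$ with $g'<g$ and some variables identified. Identifying variables maps each $\mathcal B_\nu$ into $\mathcal B_m$, so induction on $g$ gives $\Psi^{[-1]}_{g,m}\in\mathcal B_m$.

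For $m=1$, the same argument applied to $v_{2g}$ gives $D_1\Psi^{[-1]}_{g,1}\in\mathcal B_1$. Setting $q=1$ proves Theorem~\ref{thm:genus}. \qed

\appendix

\section{A Technical Lemma}

The expansion of a critical value as a sum over trees is familiar from perturbation theory. We prove the version that we need.

\begin{lem}\label{lem:trees}
Let $\mathbb K$ be a commutative $\Q$-algebra and let $m\ge2$. Let $U_i\in\mathbb K[[t_i]]$ and $\Lambda_{ij}=\Lambda_{ji}\in\mathbb K[[t_i,t_j]]$. Put $R_i=-\partial_iU_i$, and assume that $R_i(0)=0$ and that $R_i'(0)$ is invertible. Let
\[
\cW=\sum_i\eps_iU_i+\sum_{i<j}\eps_i\eps_j\Lambda_{ij},\qquad \eps_1^2=\cdots=\eps_m^2=0.
\]
Suppose that $\bt^*$ has entries in the ideal $(\eps_1,\ldots,\eps_m)$ and that $\partial_i\cW(\bt^*)=0$ for all $i$. Then
\[
[\eps_1\cdots\eps_m]\,\cW(\bt^*)=\sum_\cT\wt(\cT)\Big|_{\bt=\mathbf 0}.
\]
\end{lem}

\begin{proof}
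We may use $R_i$ as a coordinate in place of $t_i$, and then $\partial_{R_i}=(1/R_i')\partial_i$. For series in $t_i$ define
\[
\langle G\rangle_i=G(0),\qquad
\langle G_1,\ldots,G_d\rangle_i=\partial_{R_i}^{\,d-2}\,\frac{G_1'\cdots G_d'}{R_i'}\bigg|_{t_i=0}\quad(d\ge2).
\]
The value of $\wt(\cT)$ at $\bt=\mathbf 0$ is obtained by applying, at each vertex $i$, the bracket $\langle\,\cdot\,\rangle_i$ to the functions $\Lambda_{ij}$ on the incident edges.

Modulo $\eps_i$, the equation $\partial_i\cW(\bt^*)=0$ says that $R_i(t_i^*)=E(t_i^*)$, where
\[
E(t)=\sum_{j\ne i}\eps_j\,(\partial_i\Lambda_{ij})(t,t_j^*).
\]
Lagrange inversion in the coordinate $R_i$ gives, modulo $\eps_i$,
\[
G(t_i^*)=G(0)+\sum_{d\ge1}\frac1{d!}\,\partial_{R_i}^{\,d-1}\big(E^d\,\partial_{R_i}G\big)\Big|_{t_i=0}.
\]
Since $\eps_j^2=0$, this means that
\begin{equation}\label{eq:grow}
\eps_iG(t_i^*)=\eps_i\sum_{J\subseteq[m]\setminus i}\eps_J\,\big\langle G,\ (\Lambda_{ij}(\,\cdot\,,t_j^*))_{j\in J}\big\rangle_i .
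\end{equation}
Each $t_j^*$ on the right is accompanied by $\eps_j$, so it can be expanded by~\eqref{eq:grow} in turn. Terms with a repeated label vanish. Iterating, we express $\eps_iG(t_i^*)$ as a sum over all trees that contain $i$ and have vertices in $[m]$. Each tree carries the product of the $\eps_j$ over its vertices, and $G$ appears as an extra argument of the bracket at $i$.

It follows that the coefficient of $\eps_1\cdots\eps_m$ in $\eps_i\eps_j\Lambda_{ij}(t_i^*,t_j^*)$ is the sum of $\wt(\cT)$ over the trees on $[m]$ that contain the edge $ij$. Since $U_i'=-R_i$, we also have
\[
\langle U_i,G_1,\ldots,G_d\rangle_i=-(d-1)\langle G_1,\ldots,G_d\rangle_i\qquad(d\ge1).
\]
So the coefficient of $\eps_1\cdots\eps_m$ in $\eps_iU_i(t_i^*)$ is $-\sum_\cT(d_i-1)\wt(\cT)$. In total, each tree is counted $(m-1)-\sum_i(d_i-1)=1$ time.
\end{proof}

\end{document}
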